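\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}

\title{\textsc{Isochronous centers and their limit cycles in piecewise smooth polynomial systems quadratic in one variable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\narrower\small\noindent{\bf Abstract\ \ }
We characterize, in every degree, the isochronous centers of the systems $\dot x=p_0(x)+p_1(x)y$, $\dot y=q_0(x)+q_1(x)y+q_2(x)y^2$, both smooth and piecewise smooth with switching line $x=0$. This class contains all quadratic systems and all polynomial Li\'enard systems. We prove that such a center is either a linear center in disguise or is given by algebraic functions through explicit formulas. In particular, its complex separatrices are always algebraic curves. Smooth isochronous centers reversible in the velocity have a Darboux first integral and fall into three types, all of which occur in Loud's quadratic list. As an application, we confirm the conjecture of Jarque and Villadelprat for all Hamiltonians quadratic in one variable. We also bound the number of small limit cycles in this class by a polynomial in the degree, at all orders of perturbation.\par}

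\section{Introduction and statement of the main results}

Isochronous centers are a standard starting point for the bifurcation of limit cycles. In degree two they form the four classes $S_1,\dots,S_4$ found by Loud \cite{L}. Cen, Yang and Zhang \cite{CYZ} perturbed these centers by piecewise polynomials of degree $n$ and bounded the number of zeros of the first order Melnikov function; see also \cite{LM}. Two questions arise from this work. What replaces Loud's list in higher degree? How many limit cycles can appear when the first order function vanishes? Uniform finiteness of the number of limit cycles of smooth polynomial systems is asserted in the recent preprint \cite{O}, without an effective bound. Lundberg \cite{Lu} showed that this number grows at least quartically with the degree.

We study both questions for the polynomial systems
\begin{equation}\label{sys}
\dot x=p_0^\pm(x)+p_1^\pm(x)y,\qquad
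\dot y=q_0^\pm(x)+q_1^\pm(x)y+q_2^\pm(x)y^2,\qquad \pm x>0 .
\end{equation}
We assume that $p_0^\pm(0)=q_0^\pm(0)=0$, that $p_1^+(0)p_1^-(0)>0$, and that both linear parts have nonreal eigenvalues. The system is smooth when the two sets of coefficients agree. Every quadratic system with a nondegenerate center takes this form in suitable affine coordinates.

The centers of such systems have an algebraic description going back to Cherkas \cite{Ch}; see also \cite{C}, and \cite{CPG} for discontinuous Li\'enard equations. For isochronicity there are analytic criteria due to Urabe \cite{U}, Sabatini \cite{S1,S2}, and Christopher and Devlin \cite{CD}, who also studied the polynomial Li\'enard case. In general these criteria involve an involution defined by a transcendental equation. They have been worked out for rational potentials \cite{CV}, for some Hamiltonians \cite{CMV}, for piecewise potentials \cite{MT}, and by computer algebra for particular families \cite{BCS,Cho}. See \cite{CS} for a survey. To our knowledge, no algebraic description was available for \eqref{sys} in arbitrary degree.

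On each side, elimination of $y$ gives a second order equation for $x$. Divide $x$ by $|p_1^\pm(0)|$, so that $\dot x$ is continuous across the line, and apply $(x,t)\mapsto(-x,-t)$ on the left side. We obtain two \emph{half-equations}
\begin{equation}\label{half}
\ddot x+f_j(x)\dot x^2+h_j(x)\dot x+g_j(x)=0,\qquad x\ge0,\quad j=1,2 .
\end{equation}
Their coefficients are real rational functions, regular at $0$, with $g_j(0)=0$ and $h_j(0)^2<4g_j'(0)$. Let the orbit with $x=0$, $\dot x=v>0$ return to $x=0$ with velocity $-\Pi_j(v)$ after time $T_j(v)$. The origin is a center if $\Pi_1=\Pi_2$ for small $v$. The center is \emph{isochronous} if moreover $T_1+T_2$ is constant.

For each half-equation, omitting the index, put
\[
E=\exp\int_0^xf,\qquad \xi=\int_0^xE,\qquad F=\int_0^xhE,\qquad G=\int_0^xgE^2,\qquad \varphi=g'+fg .
\]
We say that it is of \emph{linear type} if $h$ and $\varphi$ are constant. In that case it becomes $\ddot\xi+h\dot\xi+\varphi\xi=0$. A germ is \emph{algebraic} if it is algebraic over $\CC(x)$.

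\begin{theorem}\label{A}
The origin is an isochronous center of \eqref{sys} if and only if one of the following holds.
\begin{itemize}
\item[(a)] Both half-equations are of linear type and $h_1/\sqrt{\varphi_1}=h_2/\sqrt{\varphi_2}$.
\item[(b)] After a rescaling of time, there are real analytic \emph{algebraic} germs $u_j,a_j,C_j,\sigma$ at $0$, with $u_j(0)=\sigma(0)=0$, $u_j'(0)=1$ and $a_j(0)>0$, such that
\begin{gather}
f_j=\frac{a_j'}{a_j}+\frac{1-u_j'}{u_j},\qquad
h_j=\frac{u_jC_j'+2C_j}{a_j},\qquad
g_j=\frac{u_j(1+C_j^2)}{a_j^2},\label{form}\\
C_2\circ\sigma=C_1,\qquad a_1+a_2\circ\sigma=2,\qquad
u_2\circ\sigma=\sigma'u_1,\qquad \sigma'(0)=\frac{a_2(0)}{a_1(0)}.\label{match}
\end{gather}
\end{itemize}
In both cases the complex separatrices of each half-equation lie on algebraic curves.
\end{theorem}

Loud's centers are reversible, and for smooth reversible equations we can say more.

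\begin{theorem}\label{B}
Let $f,g\in\R(x)$ be regular at $0$, with $g(0)=0$ and $g'(0)=1$. Suppose that the center of
\begin{equation}\label{rev}
\ddot x+f(x)\dot x^2+g(x)=0
\end{equation}
is isochronous. Then \eqref{rev} has a Darboux first integral $E^2(\dot x^2+r_0(x))$ with $r_0\in\R(x)$, and one of the following holds.
\begin{itemize}
\item[(a)] $g'+fg\equiv1$.
\item[(b)] There are real rational functions $z(x)$, $B(z)$, $\eta(z)$ such that
\[
f=\frac{a'}a+\frac{1-u'}u,\qquad g=\frac u{a^2},\qquad\text{where}\quad
a=1+B(z),\quad u=\frac{z}{\eta(z)z'} .
\]
Here $z$ has a zero of odd order $\ell$ at $0$, $B\ne0$ is odd with $B(0)=0$, and $\eta$ is even with $\eta(0)=1/\ell$.
\item[(c)] The least positive integer $N$ for which $E^{2N}$ is rational exists and is $2$, $3$ or $4$.
\end{itemize}
Conversely, all equations in (a) and (b) have an isochronous center.
\end{theorem}

Table \ref{tab} places Loud's centers in this list. In the coordinates of \cite{CYZ} the position variable is $y$, and we write $p=1+y$.

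\begin{table}[h]
\centering
\caption{The quadratic isochronous centers in Theorem \ref{B}}\label{tab}
\medskip
\begin{tabular}{ccccl}
\hline\hline
Name & $f$ & $g$ & $a$ & Type\\ \hline
$S_1$ & $-3/(2p)$ & $p(p^2-1)/2$ & $2/(1+p)$ & (b), $z=(p-1)/(p+1)$\\
$S_2$ & $-2/p$ & $p(p-1)$ & $1$ & (a)\\
$S_3$ & $-5/(4p)$ & $p(p-1)$ & $2/(1+\sqrt p)$ & (c), $N=2$\\
$S_4$ & $-3/p$ & $p(p^2-1)/2$ & $1$ & (a)\\
\hline\hline
\end{tabular}
\end{table}

The conjecture of Jarque and Villadelprat says that a polynomial Hamiltonian vector field of even degree has no isochronous center. They proved this in degree four \cite{JV}. We prove it in all degrees for the Hamiltonians in our class.

\begin{theorem}\label{H}
If a real polynomial $H=\alpha(x)+\beta(x)y+\gamma(x)y^2$ has a nondegenerate isochronous center, then $\deg H$ is even. Thus its Hamiltonian vector field has odd degree.
\end{theorem}

The last result counts actual limit cycles. It makes no assumption on Melnikov functions.

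\begin{theorem}\label{D}
There is an absolute constant $K_0$ with the following property. Among the systems \eqref{sys} whose coefficients have degree at most $n$, at most $K_0n^{16}$ limit cycles bifurcate from the origin of any given system.
\end{theorem}

\begin{remark}
(i) Theorem \ref{A} produces isochronous centers from free rational data. Take real rational $z_1,z_2,U,A,C$, regular at $0$, with
\[
z_j(0)=U(0)=0,\quad U'(0)=1,\quad z_1'(0)=2-A(0)>0,\quad z_2'(0)=A(0)>0 .
\]
Then $u_j=U(z_j)/z_j'$, $C_j=C(z_j)$, $a_1=A(z_1)$, $a_2=2-A(z_2)$ and $\sigma=z_2^{-1}\circ z_1$ satisfy \eqref{match}. The center $S_3$ shows that ``algebraic'' cannot be replaced by ``rational'' in the theorem.

(ii) Theorem \ref{D} applies to $S_1,\dots,S_4$, with the switching line used in \cite{LM}. Its proof follows the local theory of Li\'enard equations in \cite{CL}.

(iii) We do not settle the second question above in full. Theorem \ref{D} concerns small cycles and perturbations of the form \eqref{sys}, and the exponent $16$ is not optimized. Also, we do not parametrize type (c) of Theorem \ref{B}, beyond the conditions of Theorem \ref{A}.
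\end{remark}

With analytic germs in place of algebraic ones, \eqref{form} and \eqref{match} are a piecewise version of the criteria in \cite{Ch,CD,S1,U}. The new point is algebraicity. Following Cherkas, we differentiate the matching conditions to obtain rational relations between the two sides. The difficulty is that these relations could hold on a surface rather than on a curve. Without damping, we exclude this by an expansion at infinity. With damping, we use two commuting derivations, in the spirit of Rosenlicht \cite{Ro}, together with the reality of the coefficients.

Section \ref{s2} gives the analytic normal form. Theorem \ref{A} is proved in Sections \ref{s3} and \ref{s4}. Theorems \ref{B}, \ref{H} and \ref{D} are proved in Sections \ref{s5}, \ref{s6} and \ref{s7}. The Appendix contains the bound $N\le4$ and an example with $N=3$.

\section{Preliminary results}\label{s2}

We use two classical results.

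\begin{lemma}[Briot--Bouquet, {\cite[Chapter 4]{IKSY}}]\label{BB}
Let $\Psi(X,\mathbf w)$ be holomorphic and $\Psi(0,\mathbf w_0)=0$. If no eigenvalue of $\partial_{\mathbf w}\Psi(0,\mathbf w_0)$ is a positive integer, then $X\mathbf w'=\Psi(X,\mathbf w)$ has a unique holomorphic solution with $\mathbf w(0)=\mathbf w_0$.
\end{lemma}

A Pfaffian chain of length $r$ and degree $d$ is a sequence of analytic functions $e_1,\dots,e_r$ such that each partial derivative of $e_k$ is a polynomial of degree at most $d$ in the variables and $e_1,\dots,e_k$.

\begin{lemma}[Khovanskii, {\cite[Theorem 3.1]{GV}}]\label{Kh}
Given such a chain on an open box in $\R^4$, four equations of degree one in the variables and the chain have at most $2^{r(r-1)/2}(4d+1)^r$ nondegenerate solutions.
\end{lemma}

For a half-equation put $X=x\sqrt{2G/x^2}$ and $Y=E\dot x+F$, and write $F=\Phi(X)$. Since $\dot\xi=Y-F$ and $\dot Y=-gE$, it becomes
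\begin{equation}\label{can}
\frac{dX}{d\hat t}=Y-\Phi(X),\qquad \frac{dY}{d\hat t}=-X,\qquad dt=\frac{d\xi}{dX}\,d\hat t .
\end{equation}
Here $|\Phi'(0)|=|h(0)|/\sqrt{g'(0)}<2$, and $Y=\dot x$ on $x=0$.

\begin{lemma}\label{disp}
Let $\Delta=\Phi_1-\Phi_2$. Then
\begin{equation}\label{vol}
\Pi_1(v)-\Pi_2(v)=-\int_0^1\!\!\int_0^\pi K\,\Delta(v\rho\sin\theta)\sin\theta\,d\theta\,d\tau .
\end{equation}
The functions $K$ and $\rho$ of $(v,\theta,\tau)$ are holomorphic in $v$ near $0$, positive at $v=0$, and continuous in all variables and in the coefficients. In particular $\Pi_1=\Pi_2$ if and only if $\Phi_1=\Phi_2$.
\end{lemma}

\begin{proof}
Take $\Phi=\Phi_2+\tau\Delta$ in \eqref{can}, and set $X=R\sin\theta$, $Y=R\cos\theta$. Then
\[
\frac{dR}{d\theta}=-\frac{\Phi\sin\theta}{1-R^{-1}\Phi\cos\theta}.
\]
The denominator is positive at $R=0$ because $|\Phi'(0)|<2$. Write $R=v\rho$ for the solution with $R(0)=v$. The derivative of the right side with respect to the value of $\Phi$ is $-\sin\theta\,(1-R^{-1}\Phi\cos\theta)^{-2}$. The variational equation in $\tau$ gives \eqref{vol}, with
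\[
K=(1-R^{-1}\Phi\cos\theta)^{-2}\,\frac{\partial R(\pi)}{\partial R(\theta)} .
\]
Hence $\Pi_1-\Pi_2$ and $\Delta$ have the same order of vanishing at $0$.
\end{proof}

\begin{lemma}\label{nf}
Each half-equation has a unique triple of real analytic germs $u,a,C$ satisfying \eqref{form}, with $u(0)=0$, $u'(0)=1$ and $a(0)>0$. Define $s$ by $s'=s/u$ and $s'(0)=1/a(0)$. Then
\begin{equation}\label{id}
d\xi=a\,ds,\qquad dF=2C\,ds+s\,dC,\qquad dG=s(1+C^2)\,ds .
\end{equation}
As functions of $X$, the germs $s$ and $C$ depend only on $\Phi$. The half-equation is of linear type if and only if $a$ and $C$ are constant.
\end{lemma}

\begin{proof}
With $u=s/s'$, the formulas \eqref{form} and the normalization of $s'(0)$ are equivalent to \eqref{id}. The first identity of \eqref{id} defines $a$ once $s$ is known. Put $P=1+C^2$ and $\kappa=X/s$. The other two identities read
\[
X\frac{dC}{dX}=\kappa\Phi'(X)-\frac{2C\kappa^2}{P},\qquad
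X\frac{d\kappa}{dX}=\kappa-\frac{\kappa^3}{P}.
\]
At $X=0$ they require $\kappa^2=P$ and $\kappa\Phi'(0)=2C$. Since $|\Phi'(0)|<2$, there is exactly one real solution with $\kappa>0$. The Jacobian matrix there is
\[
\begin{pmatrix}-2(1-C^2)/P&-2C/\kappa\\ 2C/\kappa&-2\end{pmatrix},
\]
with trace $-4/P$ and determinant $4/P$. Its eigenvalues have negative real parts, so Lemma \ref{BB} gives existence and uniqueness.

For an equation of linear type, $\xi$ and $\Phi$ are linear in $X$. By uniqueness $C$ and $\kappa$ are constant, and so is $a$. Conversely, constant $a$ and $C$ give $h=2C/a$ and $\varphi=P/a^2$.
\end{proof}

\begin{proposition}\label{crit}
The origin is an isochronous center of period $2\pi$ if and only if the triples of Lemma \ref{nf} satisfy \eqref{match} for some analytic germ $\sigma$ with $\sigma(0)=0$. In that case $s_2\circ\sigma=s_1$.
\end{proposition}

\begin{proof}
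By Lemma \ref{disp} there is a center exactly when $\Phi_1=\Phi_2$. Then $s$ and $C$ are the same functions of $X$ on both sides. Regard $C$ as a function of $s$ and consider
\[
\ddot s+(2C+sC_s)\dot s+s(1+C^2)=0 .
\]
By \eqref{id}, this equation has the same form \eqref{can}, with $s$ in place of $\xi$. It is equivalent to $\dot s=y-sC$, $\dot y=-s-yC$, whose angular speed is $1$. So its half-orbits take time $\pi$, and
\[
T_1+T_2-2\pi=\int\frac{d(\xi_1+\xi_2-2s)}{dX}\,d\hat t
\]
along the common half-orbit. A nonzero analytic germ has constant sign for small $X>0$. Hence the period is $2\pi$ exactly when $\xi_1+\xi_2=2s$ as functions of $X$. With $\sigma=X_2^{-1}\circ X_1$ this gives $s_2\circ\sigma=s_1$ and \eqref{match}.

Conversely, the last two conditions of \eqref{match} give $s_2\circ\sigma=s_1$. The first two and \eqref{id} then give $G_2\circ\sigma=G_1$, $F_2\circ\sigma=F_1$ and $\xi_1+\xi_2\circ\sigma=2s_1$.
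\end{proof}

Suppose now that the origin is an isochronous center of period $2\pi$. We work in the field of meromorphic germs in $s$, with the derivation $D=s\,d/ds$, whose constants are $\CC$. The positions $x_1,x_2$ and the germs $a_1,a_2,C$ belong to this field. Rational functions with index $j$ are evaluated at $x_j$. Put
\[
P=1+C^2,\qquad m=DC+2C,\qquad \varphi_0=P+DP=1-3C^2+2mC .
\]
Then
\begin{equation}\label{basic}
a_1+a_2=2,\qquad P\,Dx_j=g_ja_j^2,\qquad h_ja_j=m,\qquad
\varphi_ja_j^2=\varphi_0-P\,\frac{Da_j}{a_j}.
\end{equation}
The first three relations are \eqref{match} and \eqref{form}. The last follows from $\varphi=g\,(\log gE)'$ and $gE=sP/a$. By Lemma \ref{nf}, if one half-equation is of linear type, then $C,a_1,a_2$ are constant and both are of linear type.

\section{Algebraicity in the absence of damping}\label{s3}

\begin{proposition}\label{P1}
Suppose that $m\equiv0$ and that the half-equations are not of linear type. Then $C=0$, and $x_2$ and $a_1$ are algebraic over $\CC(x_1)$.
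\end{proposition}

\begin{proof}
The equation $DC=-2C$ has no nonzero analytic solution, so $C=0$ and $h_j=0$. Hence neither $\varphi_j$ is constant. By \eqref{basic}, $Da_j=a_j-\varphi_ja_j^3$. Define the rational functions $\psi_j=3\varphi_j^2-g_j\varphi_j'$. Then
\[
D(\varphi_ja_j^3)=3\varphi_ja_j^3-\psi_ja_j^5 .
\]
Differentiating $a_1+a_2=2$ twice, we obtain
\begin{equation}\label{35}
\varphi_1a_1^3+\varphi_2a_2^3=2,\qquad \psi_1a_1^5+\psi_2a_2^5=6 .
\end{equation}
The first relation shows that $x_2$ is algebraic over $\CC(x_1,a_1)$. It remains to exclude that $x_1$ and $a=a_1$ are algebraically independent.

Suppose they are. By \eqref{35}, $\varphi_2$ and $\psi_2$ are rational functions of these two independent variables. At $a=\infty$ they have the expansions
\[
\varphi_2=\frac{\varphi_1a^3-2}{(a-2)^3}=\varphi_1+\frac{6\varphi_1}a+\cdots,\qquad
\psi_2=\frac{\psi_1a^5-6}{(a-2)^5}=\psi_1+\frac{10\psi_1}a+\cdots .
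\]
Since both are rational in $x_2$, they satisfy an irreducible polynomial equation $\mathcal R(\varphi_2,\psi_2)=0$. The first two terms of its expansion give
\[
\mathcal R(\varphi_1,\psi_1)=0,\qquad
\nabla\mathcal R(\varphi_1,\psi_1)\cdot(6\varphi_1,10\psi_1)=0 .
\]
As $\varphi_1$ is not constant, $(\varphi_1,\psi_1)$ is a generic point of the curve $\mathcal R=0$, and the gradient is not zero. The gradient also annihilates $(\varphi_1',\psi_1')$. Therefore $3\varphi_1\psi_1'=5\psi_1\varphi_1'$, that is, $\psi_1^3=c\varphi_1^5$. Here $c>0$, because $\varphi_1(0)>0$ and $\psi_1(0)=3\varphi_1(0)^2$. This identity holds on the whole curve, so also $\psi_2^3=c\varphi_2^5$.

Put $q_j=\varphi_j^{1/3}a_j$. Then \eqref{35} becomes
\[
q_1^3+q_2^3=2,\qquad q_1^5+q_2^5=6c^{-1/3}.
\]
The cubic is irreducible and has points at infinity that are not on the quintic. So the two curves meet in a finite set, and $q_1$ is constant. Thus $\varphi_1a^3$ is constant, which contradicts the independence.
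\end{proof}

\section{Algebraicity in the presence of damping}\label{s4}

\begin{proposition}\label{P2}
Suppose that $m\not\equiv0$ and that the half-equations are not of linear type. Then $x_2$, $a_1$ and $C$ are algebraic over $\CC(x_1)$.
\end{proposition}

\begin{proof}
Put $\nu=1/m$, $k_j=1/h_j=\nu a_j$ and $\delta=\nu^2PD$. By \eqref{basic},
\[
k_1+k_2=2\nu,\qquad \delta x_j=b_j(x_j),\quad\text{where } b_j=g_jk_j^2\in\R(x_j).
\]
Thus $\CC(x_1,x_2)$ contains $m,a_1,a_2$ and is stable under $PD=m^2\delta$. By the last relation of \eqref{basic}, it contains $\varphi_0$. Since $3C^2-2mC+\varphi_0-1=0$, the germ $C$ is algebraic over this field. So it suffices to show that $x_1$ and $x_2$ are algebraically dependent. Suppose that they are independent.

\emph{Step 1: a common invariant.} By \eqref{basic},
\[
g_jh_j'=\frac{P\,Dm}{a_j^3}-\frac{mP\,Da_j}{a_j^4},\qquad
\varphi_jh_j=\frac{m\varphi_0}{a_j^3}-\frac{mP\,Da_j}{a_j^4}.
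\]
Hence
\begin{equation}\label{J}
J:=\frac{P\,Dm-m\varphi_0}{m^3}=\frac{g_jh_j'-\varphi_jh_j}{h_j^3},\qquad j=1,2 .
\end{equation}
The germ $J$ is rational in $x_1$ and rational in $x_2$, so it is a real constant.

If $h_j$ were constant, then $\varphi_j=-Jh_j^2$ would be constant, and the equation would be of linear type. So $\delta k_j=-g_jh_j'/h_j^4$ is a nonzero rational function of $x_j$. It vanishes at $0$ if $h_j(0)\ne0$, and it has a pole at $0$ if $h_j(0)=0$. Therefore
\begin{equation}\label{nc}
\delta k_j\ \text{ is a nonconstant rational function of }x_j .
\end{equation}

\emph{Step 2: an Abel equation.} Put $w=\nu(C+i)$ and $\bar w=\nu(C-i)$. Formula \eqref{J} gives $\delta\nu/\nu=-J-\nu^2\varphi_0$. Using $\varphi_0=P+2C\,DC$ and $DC=m-2C$, we find
\begin{align*}
\frac{\delta w}w&=-J-\nu^2\bigl(P+2C\,DC-(C-i)DC\bigr)\\
&=-J-\nu^2(C+i)(m-C-i)=w^2-w-J .
\end{align*}
Thus, with $Q(w)=w^3-w^2-Jw$,
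\begin{equation}\label{abel}
\delta w=Q(w),\qquad \delta\bar w=Q(\bar w),\qquad w-\bar w=i(k_1+k_2).
\end{equation}
The germ $\nu=\operatorname{Im}w$ is not constant, so neither $w$ nor $\bar w$ is constant.

\emph{Step 3: two commuting derivations.} The derivations $\delta_j=b_j\,\partial/\partial x_j$ of $\CC(x_1,x_2)$ extend uniquely to $\CC(x_1,x_2,C)$. They commute with each other and with complex conjugation of Taylor coefficients, and $\delta=\delta_1+\delta_2$. Let $\lambda=\delta_1w/Q(w)$. Then
\[
\delta\lambda=\frac{\delta_1(Q(w))}{Q(w)}-\frac{Q'(w)\,\delta_1w}{Q(w)}=0 ,
\]
so $\lambda\in\CC$. It follows that
\[
\delta_1w=\lambda Q(w),\quad \delta_2w=(1-\lambda)Q(w),\quad
\delta_1\bar w=\bar\lambda Q(\bar w),\quad \delta_2\bar w=(1-\bar\lambda)Q(\bar w).
\]
We claim that $\lambda$ is real. This is clear if $\lambda\in\{0,1\}$. Otherwise apply $\delta_1\delta_2$ to the last equation of \eqref{abel}:
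\[
\lambda(1-\lambda)(QQ')(w)=\bar\lambda(1-\bar\lambda)(QQ')(\bar w).
\]
So $w$ and $\bar w$ are algebraically dependent. Then $\delta_1w\,\delta_2\bar w=\delta_2w\,\delta_1\bar w$, which gives $\lambda=\bar\lambda$.

The derivation $(1-\lambda)\delta_1-\lambda\delta_2$ therefore annihilates both $w$ and $\bar w$, and hence $k_1+k_2$. This means
\[
(1-\lambda)\,\delta k_1=\lambda\,\delta k_2 .
\]
By \eqref{nc} and the independence of $x_1,x_2$, both $1-\lambda$ and $\lambda$ vanish, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For equations of linear type, each $T_j$ is constant and
\[
\Pi_j(v)=v\exp\Bigl(-\pi h_j\big/\sqrt{4\varphi_j-h_j^2}\Bigr).
\]
So they form an isochronous center exactly under condition (a). Condition (b) is sufficient by Proposition \ref{crit}.

Conversely, take an isochronous center that is not of linear type, and rescale its period to $2\pi$. Proposition \ref{crit} provides analytic germs satisfying \eqref{form} and \eqref{match}. By Propositions \ref{P1} and \ref{P2}, the field generated by $x_1,x_2,a_1,C$ has transcendence degree one. So $\sigma$, $a_j$, $C_j$ and $u_j=g_ja_j^2/P$ are algebraic.

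Finally, by \eqref{form} the function $V=a\dot x/u+C$ satisfies $\dot V=-(1+V^2)/a$. Hence the separatrices are the curves $\dot x=u(\pm i-C)/a$. These are algebraic in case (b). They are algebraic in case (a) too, where $a,C$ are constant and $u$ is rational.
\end{proof}

\section{Reversible isochronous centers}\label{s5}

For \eqref{rev}, Lemma \ref{nf} gives
\[
C=0,\qquad s^2=2G,\qquad a=\frac{s}{gE},\qquad u=ga^2 .
\]
The second half-equation has the triple $(-u(-x),a(-x),0)$. Let $\iota$ be the involution defined by $s\circ\iota=-s$. Then Proposition \ref{crit} reduces to Urabe's criterion: the center is isochronous if and only if
\begin{equation}\label{ur}
a+a\circ\iota=2 .
\end{equation}
Composition with $\iota$ commutes with $D=u\,d/dx$.

\begin{lemma}\label{sq}
If \eqref{ur} holds and $a^2$ is rational, then $a$ is rational.
\end{lemma}

\begin{proof}
Suppose not. Since $u=ga^2$ is rational, the automorphism $a\mapsto-a$ of $\CC(x,a)$ over $\CC(x)$ commutes with $D$. Consider the irreducible plane curve parametrized by $(a,Da)$. It is invariant under $(\zeta_1,\zeta_2)\mapsto(-\zeta_1,-\zeta_2)$. By \eqref{ur} it is also invariant under $(\zeta_1,\zeta_2)\mapsto(2-\zeta_1,-\zeta_2)$. So it is invariant under a nonzero horizontal translation, and it is a horizontal line. Thus $Da$ is constant. As $Da$ vanishes at $s=0$, the germ $a$ is constant, a contradiction.
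\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $a$ is algebraic. By \eqref{basic}, $a^2$ solves the linear equation
\[
g\,r'+2\varphi r=2 .
\]
Averaging $a^2$ over its conjugates and taking the real part gives a solution $r\in\R(x)$. The homogeneous equation has the solution $(gE)^{-2}$. Hence, for a real constant $c$,
\begin{equation}\label{rc}
a^2=r+c\,(gE)^{-2},\qquad 2G=r\,(gE)^2+c .
\end{equation}
So the energy integral $E^2\dot x^2+2G$ equals $E^2(\dot x^2+rg^2)+c$, as asserted.

If $a$ is constant, then $a=1$ and (a) holds.

Suppose that $a$ is rational and not constant. The field $\R(a,Da,D^2a,\dots)$ is contained in $\R(x)$, so it equals $\R(z)$ by L\"uroth's theorem. By \eqref{ur}, $\iota$ acts on it as a nontrivial real M\"obius involution, with the real fixed point $z(0)$. We may therefore choose $z$ with $z(0)=0$ and $z\circ\iota=-z$. As $\iota'(0)=-1$, the order $\ell$ of this zero is odd. Now $a-1$ and $Dz$ are odd rational functions of $z$. Write them as $B(z)$ and $z/\eta(z)$. Since $Dz/z\to\ell$ at $0$, we get (b).

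Suppose that $a$ is not rational. By Lemma \ref{sq} and \eqref{rc}, $c\neq0$ and $E^2$ is algebraic but not rational. Its logarithmic derivative is rational, so its conjugates are constant multiples of it. Hence some power $E^{2N}$ is rational, and the least such $N$ is at least $2$. Appendix A.1 shows that $N\le4$.

Conversely, (a) is the linear type. In case (b), the equation $s'/s=\eta(z)z'/z$ shows that $s$ is $z^{1/\ell}$ times an even analytic function of $z$. Hence $z\circ\iota=-z$, and \eqref{ur} holds.
\end{proof}

\section{Hamiltonian isochronous centers}\label{s6}

\begin{proof}[Proof of Theorem \ref{H}]
Place the center at the origin, with $H(0,0)=0$. After multiplying $H$ by a constant, we may assume that $\gamma(0)>0$ and that the period is $2\pi$. Put $R=\alpha-\beta^2/(4\gamma)$. Along the flow $\dot x^2=4\gamma(H-R)$, so $x$ satisfies \eqref{rev} with $f=-\gamma'/(2\gamma)$ and $g=2\gamma R'$. Therefore
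\[
G=2\gamma(0)R,\qquad a^2=\frac{R}{\gamma R'^2}.
\]
By Lemma \ref{sq}, $a$ is a real rational function. Thus the polynomial $4\gamma R=4\alpha\gamma-\beta^2$ is the square of $S=2R/(aR')$. So $S$ is a nonzero real polynomial, and
\begin{equation}\label{sos}
4\alpha\gamma=\beta^2+S^2,\qquad R=\frac{S^2}{4\gamma}.
\end{equation}

This has two consequences. First, at a real point the order of $\gamma$ is at most twice the order of $S$, so $R$ has no real poles. Second, $\deg\alpha+\deg\gamma=2\max(\deg\beta,\deg S)$. Hence $\deg H=\max(\deg\alpha,\deg\gamma+2)$, and this number has the parity of $\deg\gamma$. It remains to show that $\deg\gamma$ is even.

Let $(x_-,0)$ and $(0,x_+)$ be the maximal intervals on which $\gamma>0$ and $xR'>0$. On them $R$ is monotone and $a>0$. Let $R_\pm\in(0,\infty]$ be the limits of $R$ at $x_\pm$. By symmetry we may assume $R_+\le R_-$. For $0<e<R_+$, the equation $R=e$ has one solution in each interval, analytic in $e$. By \eqref{ur} and analytic continuation, the values of $a$ at these two points add up to $2$. So $a<2$ on $(0,x_+)$.

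If $x_+$ were finite, then $\gamma R'^2\to0$ and $R\to R_+\in(0,\infty)$ at $x_+$. This would give $a\to\infty$. Hence $x_+=\infty$. If $R_+<\infty$, then \eqref{sos} gives $\deg\gamma=2\deg S$. If $R_+=\infty$, then $R_-=\infty$, and $x_-=-\infty$ because $R$ has no real poles. In that case $\gamma>0$ on $\R$. In both cases $\deg\gamma$ is even.
\end{proof}

\section{Limit cycles bifurcating from the origin}\label{s7}

\begin{proof}[Proof of Theorem \ref{D}]
Let $\mu$ be the vector of coefficients, varying near a given $\mu_0$. The functions $f_j,h_j,g_j$ have numerators of degree at most $3n$ and a common denominator $d_j$ of degree at most $n$, with $d_j(0)\neq0$. The function $\Delta(X,\mu)=\sum_k\Delta_k(\mu)X^k$ of Lemma \ref{disp} is holomorphic near $(0,\mu_0)$. Choose $L$ such that $\Delta_1,\dots,\Delta_L$ generate the ideal of all the germs $\Delta_k$. Division in this ideal \cite[Section 4.3]{Rou} gives
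\[
\Delta(X,\mu)=\sum_{k=1}^L\Delta_k(\mu)X^kU_k(X,\mu),\qquad U_k(0,\mu)=1,
\]
with $U_k$ holomorphic near $(0,\mu_0)$.

Suppose that $\mu_l\to\mu_0$ and that the system $\mu_l$ has $M_0\geq1$ limit cycles shrinking to the origin. Divide $\Delta(\cdot,\mu_l)$ by $\max_{k\le L}|\Delta_k(\mu_l)|\ne0$. A subsequence converges near $0$ to $\sum c_kX^kU_k(X,\mu_0)$, where not all $c_k$ vanish. Let $M$ be the order of this limit at $0$. By \eqref{vol}, the equally normalized functions $\Pi_1-\Pi_2$ converge to a function of the same order $M$. Hurwitz's theorem gives $M_0\le M$.

By the same theorem, for large $l$ the function $\Delta(\cdot,\mu_l)$ has $M$ complex zeros near $0$. For a generic small $c\in\CC$, the equation $\Delta=c$ then has $M$ simple nonzero roots. They give $M$ nondegenerate solutions of
\[
G_1(x_1)=G_2(x_2),\qquad F_1(x_1)-F_2(x_2)=c
\]
in a small box in $\CC^2=\R^4$. On this box put $\vartheta_j=\frac12\arg E_j$ and consider, for $j=1,2$, the functions
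\[
|d_j|^{-2},\quad |E_j|,\quad \tan\vartheta_j,\quad \cos^2\vartheta_j,\quad
\operatorname{Re}F_j,\quad \operatorname{Im}F_j,\quad \operatorname{Re}G_j,\quad \operatorname{Im}G_j .
\]
We have $d\log E_j=f_j\,dx_j$ and $E_j=|E_j|\cos^2\vartheta_j\,(1+i\tan\vartheta_j)^2$. So these functions form a Pfaffian chain of length $16$ and degree $O(n)$. The four real equations are linear in the chain, and Lemma \ref{Kh} gives $M\le K_0n^{16}$.
\end{proof}

\section*{Appendix}

\noindent{\bf A.1\ Proof that $N\le4$ in Theorem \ref{B}.}
With $r$ and $c\neq 0$ from \eqref{rc}, put
\[
V=1-\frac{2G}c=-\frac{r\,(gE)^2}c,\qquad A=\frac1{gE}=\frac as .
\]
Note that $r\neq0$. Since $A^{2N}$ is rational, $\mathcal M=\CC(x,A)$ is a cyclic extension of $\CC(x)$. It contains $V$, and a generator $\tau$ of its Galois group sends $V$ to $\zeta V$, where $\zeta$ is a primitive $N$th root of unity.

We claim that $s\in\CC(G,A)$. Otherwise the minimal polynomial $\mathcal P(T)$ of $A$ over $\CC(G)$ stays irreducible over $\CC(G,s)$. As $G\circ\iota=G$, the germ $A\circ\iota$ is also a root of $\mathcal P$. By \eqref{ur}, $A\circ\iota=A-2/s$. Hence $\mathcal P(T-2/s)=\mathcal P(T)$, which is impossible.

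Since $s^2=c(1-V)$, the field $\mathcal M$ contains all $y_k=\sqrt{1-\zeta^kV}$, $k\in\mathbb Z/N$, and $\tau y_k=\pm y_{k+1}$. Let $Z$ be the curve whose function field is generated by $V$ and the products $y_ky_l$. It has degree $2^{N-1}$ over the $V$-line. It is ramified exactly over the $N$th roots of unity, with index $2$. Thus its genus $g_Z$ satisfies
\[
2g_Z-2=2^{N-2}(N-4).
\]
The automorphism $\tau^N$ fixes $V$ and commutes with $\tau$, so it multiplies all $y_k$ by the same sign. Hence $\tau$ acts on $Z$ with order $N$. The function field of the quotient lies in $\CC(x)$, so the quotient has genus zero.

For $0<k<N$, the fixed points of $\tau^k$ lie over $V=0$ or $V=\infty$. Each of these fibers is the set of choices of signs for the $y_l$, modulo a common sign. On it $\tau^k$ acts by a signed permutation with $\gcd(k,N)$ cycles. So it has at most $2^{\gcd(k,N)}$ fixed points in each fiber. The Riemann--Hurwitz formula gives
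\[
2^{N-2}(N-4)\le-2N+2\sum_{k=1}^{N-1}2^{\gcd(k,N)} .
\]
For $N=5,6,7$ this reads $8\le6$, $32\le28$ and $96\le10$. For $N\ge8$ the right side is less than $2(N-1)2^{N/2}$, which is less than the left side. Hence $N\le4$. \qed

\bigskip
\noindent{\bf A.2\ An example with $N=3$.}
Let $\zeta=e^{2\pi i/3}$. Define a potential $V(\xi)$ near its minimum $V=1$ by
\[
\xi=y_0+y_1+y_2,\qquad y_k^2=V-\zeta^k,\qquad y_0\in\R,\quad y_2=\bar y_1 .
\]
Its width at level $V$ is $2\sqrt{V-1}$, so $\ddot\xi+V_\xi=0$ is isochronous by \eqref{ur}, after rescaling time. Let $e_2,e_3$ be the second and third elementary symmetric functions of the $y_k$. They satisfy
\[
\xi^2-2e_2=3V,\qquad e_2^2-2\xi e_3=3V^2,\qquad e_3^2=V^3-1 .
\]
In the local coordinate $x=V/\xi^2$ this gives
\[
\xi=W^{-1/6},\qquad V=xW^{-1/3},\qquad W=x^3-\tfrac1{64}(1-6x-3x^2)^2 .
\]
So the equation takes the form \eqref{rev}, with the rational coefficients $f=\xi''/\xi'$ and $g=V'/\xi'^2$. It has an isochronous center at $x=2/\sqrt3-1$. Since $W$ is not a cube, $N=3$.

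\end{document}
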